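\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Feasible optimal weighting of covariance structures\\ with many moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
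\maketitle

\begin{abstract}
Optimally weighted minimum distance estimators of covariance structures are known to fail when the moments are numerous. This paper determines when their nominal variance can nevertheless be attained. We consider $N$ individuals observed for $T$ periods, with outcomes that are linear in latent shocks. Given a preliminary estimator and bounds on the moments of the shocks, the answer depends on how the shocks are related. For uncorrelated shocks, the optimal variance is attainable if $T^2/N\to0$. For mean independent shocks whose number is proportional to $T$, it is attainable if $T/N\to0$. Neither condition can be weakened, whatever estimator is used. For independent shocks, there is no restriction on $T$ or on the number of shocks. The weighting matrix need not be sparse, and the kurtoses of the shocks need not be identified. One recursive estimator, computable in polynomial time, covers the three cases and comes with valid standard errors.
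\end{abstract}

\section{Introduction}

Matching sample covariances to their model counterparts is a standard way to estimate earnings processes, consumption insurance and latent variable models, see, e.g., \cite{AC}, \cite{BPP} and \cite{Browne}. With a fixed number of moments, the best weight is the inverse of their covariance matrix, and the resulting estimator attains the efficiency bound of \cite{Chamberlain}. Weights derived under normality generally do not attain it, and earnings shocks are far from normal \citep{GKOS}.

The optimal weight is, however, hard to estimate. For example, a panel with $T=40$ periods provides $K=T(T+1)/2=820$ moments, whose covariance matrix contains 123,410 distinct co-moments of order four. \cite{AS} showed that the sampling error in this matrix can bias the estimator severely. Their split-sample estimator removes the bias, but was usually dominated by equal weighting in their experiments. Applied work has since favored equal or diagonal weights, and the concern remains current \citep{LPT}. This leaves a basic question. When $K$ is not small relative to the number $N$ of individuals, can \emph{any} feasible estimator attain the optimal variance?

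Earlier work gives partial answers. \cite{NS} show that empirical likelihood avoids the higher-order bias caused by the estimated weight. \cite{DIN} obtain efficiency with a growing number of moments, whose square must be small relative to $N$. \cite{DB} shrink the sample weight toward its normal-theory counterpart. Closest to our question, \cite{CSS} combine cross-fitting with a regularized weight, which behaves like the optimal one under sparsity conditions. To our knowledge, neither efficiency for $K\gg N$ without sparsity nor a necessary condition on $(N,T)$ has been established for these models.

Our first contribution is an estimator that attains the optimal variance without estimating the weighting matrix. The optimal estimator of a scalar parameter is a quadratic form in the data that minimizes a variance. We compute this form by stochastic approximation \citep{RM}. Each step needs only the product of the moment covariance with one known matrix, which can be estimated far more accurately than the covariance itself.

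Our second contribution is to determine how many individuals this requires. Suppose that there are $m$ shocks. The estimator is efficient if $T^2/N\to0$ when the shocks are uncorrelated, if $m/N\to0$ when they are mean independent, and for all $T$ and $m$ when they are independent. That independence simplifies the moment covariance is well known in fixed dimension \citep{BS}. \cite{KW} use mutual independence and mean independence to estimate the optimal weight in structural vector autoregressions, and we use the same restrictions on co-moments. The new difficulty is that $m$ can exceed $T$, so that the shocks cannot be recovered from the data and their kurtoses need not be identified. We overcome it with an approximation result that holds uniformly over all loading matrices (Lemma~\ref{lem:frame}).

Our third contribution is to prove that the first two conditions are sharp. If they fail, no estimator attains the optimal variance, even for the innovation variance of a random walk. Hence the loss documented by \cite{AS} is unavoidable in long panels when the shocks are only known to be uncorrelated or mean independent, and it is asymptotically avoidable when they are independent.

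Section~\ref{sec:model} introduces the model and Section~\ref{sec:eff} the estimator. Section~\ref{sec:grad} gives the sufficient conditions, Section~\ref{sec:lower} shows that they are sharp, and Section~\ref{sec:concl} concludes. All proofs are in the appendix.

\section{Covariance structures and optimal weighting}
\label{sec:model}

We observe
\begin{equation}\label{eq:model}
y_i=A(\theta_0)\eps_i\in\R^T,\qquad i=1,\ldots,N,
\end{equation}
where $A(\cdot)$ is a known $T\times m$ matrix function of $\theta\in\R^d$. Write $\Sigma(\theta)=A(\theta)A(\theta)'$ and $\Sigma_0=\Sigma(\theta_0)$. The parameter of interest is $\psi_0=c'\theta_0$ with $c\neq0$. Limits are taken as $N\to\infty$. The dimensions $T,m,d$, the model, $\theta_0$, $c$ and the law of the shocks may all change with $N$.

Let $\Sy$ be the space of symmetric $T\times T$ matrices. We use $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the Frobenius inner product and norm, $|\cdot|$ for the Euclidean norm, and $\sym X=(X+X')/2$. The components of a generic shock vector $\eps$ are $\eps_1,\ldots,\eps_m$.

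\begin{assumption}\label{ass:shocks}
The shock vectors are iid across individuals with $\E\eps=0$ and $\E\eps\eps'=I_m$. There are constants $\lambda,\Lambda>0$, not depending on $N$, such that for every symmetric $m\times m$ matrix $H$,
\[
\var(\eps'H\eps)\geq\lambda\|H\|^2,\qquad \E(\eps'H\eps-\tr H)^4\leq\Lambda^2\|H\|^4.
\]
\end{assumption}

For independent shocks, the first inequality holds if $\E\eps_j^4$ is bounded away from one. The second holds if $\E\eps_j^8$ is bounded \citep{Whittle}. Throughout, $C$ denotes constants that depend only on $\lambda$ and $\Lambda$. We distinguish three forms of dependence:
\begin{enumerate}[leftmargin=3em]
\item[(U)] \emph{Uncorrelated shocks:} nothing is imposed beyond Assumption~\ref{ass:shocks}.
\item[(M)] \emph{Mean independent shocks:} $\E[\eps_j\mid\eps_k,\,k\neq j]=0$ for all $j$.
\item[(I)] \emph{Independent shocks:} $\eps_1,\ldots,\eps_m$ are mutually independent. Their laws are unknown and may all differ.
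\end{enumerate}

Let $\dot\Sigma_\theta[h]$ be the derivative of $\Sigma$ at $\theta$ in direction $h$. To first order, the error of a minimum distance estimator of $\psi_0$ is $N^{-1}\sum_i\ip{Q}{y_iy_i'-\Sigma_0}$, where $Q\in\Sy$ satisfies $\ip{Q}{\dot\Sigma_{\theta_0}[h]}=c'h$ for all $h$. The optimal weight selects
\begin{equation}\label{eq:oracle}
Q^*=\argmin\big\{\var(y'Qy):\ \ip{Q}{\dot\Sigma_{\theta_0}[h]}=c'h\ \text{ for all }h\big\},\qquad V=\var(y'Q^*y).
\end{equation}
Equivalently, $V=c'(G'S^{-1}G)^{-1}c$, where $S$ is the covariance matrix of $\mathrm{vech}(yy')$ and $G$ is the Jacobian of $\mathrm{vech}\,\Sigma(\theta)$ at $\theta_0$. Our benchmark is the infeasible variance $V/N$.

Like other two-step procedures, ours starts from a preliminary estimator, which need not be efficient. Write $\|X\|_0=\|\Sigma_0^{-1/2}X\Sigma_0^{-1/2}\|$.

\begin{assumption}\label{ass:pilot}
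The map $\Sigma(\cdot)$ is differentiable, $\Sigma_0$ is positive definite and $\dot\Sigma_{\theta_0}$ is injective. An estimator $\tilde\theta$ computed from a third of the sample satisfies
\begin{enumerate}[label=(\roman*)]
\item $\|\Sigma_0^{-1/2}(A(\tilde\theta)-A(\theta_0))\|_\op=o_p(1/\log N)$,
\item $\sup_{h\neq0}\|\dot\Sigma_{\tilde\theta}[h]-\dot\Sigma_{\theta_0}[h]\|_0\big/\|\dot\Sigma_{\theta_0}[h]\|_0=o_p(1)$,
\item $\|\Sigma_0-\Sigma(\tilde\theta)-\dot\Sigma_{\tilde\theta}[\theta_0-\tilde\theta]\|_0=o_p(N^{-1/2})$.
\end{enumerate}
\end{assumption}

Conditions (ii) and (iii) hold trivially when $\Sigma(\theta)$ is linear. If the parameters are the shock variances $\sigma_j^2$, the norm in (i) is at most $\max_j|\tilde\sigma_j/\sigma_j-1|$. Consider, for instance, the permanent-transitory model
\begin{equation}\label{eq:pt}
y_{it}=\alpha_i+\sum_{s\leq t}\zeta_{is}+v_{it},\qquad T\geq3,
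\end{equation}
with three fixed positive variances and $m=2T+1$. The first three periods estimate the variances at rate $N^{-1/2}$, so Assumption~\ref{ass:pilot} holds for every $T$. For a nonlinear model with fixed $d$, suppose that the first two derivatives of $\Sigma_0^{-1/2}A(\theta)$ are bounded in operator norm near $\theta_0$, and that $\|\dot\Sigma_{\theta_0}[h]\|_0/(\sqrt T|h|)$ is bounded away from zero. A Taylor expansion then shows that any $\sqrt{NT}$-consistent estimator qualifies.

\section{Asymptotic efficiency of a recursive estimator}
\label{sec:eff}

Discarding at most five individuals, let $N=6n$ and split the sample into three folds of size $2n$. The first fold gives $\tilde\theta$ and $\tilde\Sigma=\Sigma(\tilde\theta)$. Define the standardized data and loadings
\[
x_i=\tilde\Sigma^{-1/2}y_i=B\eps_i,\qquad B=\tilde\Sigma^{-1/2}A(\theta_0),\qquad F=(a_1,\ldots,a_m)=\tilde\Sigma^{-1/2}A(\tilde\theta).
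\]
The matrix $B$ is unknown, whereas $F$ is known and satisfies $FF'=I_T$. Put $\eta=\|B-F\|_\op$. For a $T\times m$ matrix $X$, let $\Omega_X$ be the operator on $\Sy$ defined by
\[
\ip{Q_1}{\Omega_XQ_2}=\cov(\eps'X'Q_1X\eps,\ \eps'X'Q_2X\eps).
\]
Given $\tilde\theta$, the counterpart of \eqref{eq:oracle} is to minimize $\frac12\ip{Q}{\Omega_BQ}$ over the known affine set
\[
\mathcal C=\big\{Q\in\Sy:\ \ip{Q}{\tilde\Sigma^{-1/2}\dot\Sigma_{\tilde\theta}[h]\tilde\Sigma^{-1/2}}=c'h\ \text{ for all }h\big\}.
\]
The gradient of this criterion is $\Omega_BQ$. A \emph{gradient rule} is a function $g(Q;x,\bar x)\in\Sy$ that estimates it from two individuals. We say that the rule has bias $b$ and noise level $k$ if, conditionally on $\tilde\theta$ and on the event $\eta\leq1/2$,
\begin{equation}\label{eq:rule}
\|\E g(Q;x,\bar x)-\Omega_BQ\|\leq b\|Q\|,\qquad \E\|g(Q;x,\bar x)\|^2\leq Ck\|Q\|^2\qquad\text{for all }Q\in\Sy.
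\end{equation}
Here $k$ is a known number, while $b$ may depend on $\tilde\theta$.

Let $Q_0$ be the element of $\mathcal C$ of smallest norm, which corresponds to normal-theory weighting. Let $\Pi$ be the orthogonal projection onto $\mathcal C-Q_0$. Arrange the second fold in pairs $(x_s,\bar x_s)$ and compute
\begin{equation}\label{eq:rec}
Q_s=Q_{s-1}-\gamma\,\Pi g(Q_{s-1};x_s,\bar x_s),\qquad s=1,\ldots,n,\qquad\gamma=(kN)^{-1/2}.
\end{equation}
On the third fold, compute the sample mean and the sample variance of
\[
c'\tilde\theta+x_i'Q_nx_i-\tr Q_n.
\]
Finally, rotate the roles of the folds cyclically. Let $\hat\psi$ and $\hat V$ be the averages of the three means and of the three variances.

\begin{proposition}\label{prop:eff}
Suppose that Assumptions~\ref{ass:shocks} and~\ref{ass:pilot} hold and that the gradient rule has $b=o_p(1)$ and $1\leq k=o(N)$. Then
\begin{equation}\label{eq:eff}
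\sqrt{N/V}\,(\hat\psi-\psi_0)=\frac1{\sqrt{NV}}\sum_{i=1}^N\ip{Q^*}{y_iy_i'-\Sigma_0}+o_p(1)\ \Rightarrow\ \mathcal N(0,1),\qquad \hat V/V\xrightarrow{p}1.
\end{equation}
\end{proposition}

The number of moments matters only through the noise level $k$. It therefore remains to find rules with little noise.

\section{Structured gradient estimation}
\label{sec:grad}

Let $Z=(xx'-\bar x\bar x')/\sqrt2$. Without further structure, we use the unbiased rule
\[
g^{U}=\ip{Z}{Q}Z,
\]
whose noise level is the number $K$ of moments.

Under mean independence, $\Omega_BQ-2Q$ is close to a small subspace that can be computed from $Q$. Put $\tau=\sqrt{m/N}$. Let $P_Q$ be the orthogonal projection onto the span of those matrices $a_ja_l'+a_la_j'$ for which $j=l$ or $(a_j'Qa_l)^2>\tau|Qa_j|^2$. Define
\[
g^{M}=2Q+P_Q\big(\ip{Z}{Q}Z-2Q\big).
\]

Under independence, let $\kappa_j=\E\eps_j^4-3$. The vector $F\eps$ has identity covariance and fourth cumulant tensor $\sum_j\kappa_ja_j^{\otimes4}$. Consequently,
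\begin{gather}
\Omega_FQ=2Q+\sum_j\kappa_j(a_j'Qa_j)\,a_ja_j',\label{eq:omegaI}\\
\E\big[(a_l'F\eps)^3F\eps\big]-3|a_l|^2a_l=\sum_j(a_l'a_j)^3\kappa_ja_j=:u_l.\label{eq:u}
\end{gather}
Each cokurtosis vector $u_l$ is easy to estimate, because only few loadings $a_j$ can be strongly aligned with $a_l$. Let $\rho=1/\log N$, let $P_l$ be the orthogonal projection onto the span of $\{a_j:|a_l'a_j|>\rho\}$, and let $\hat U$ be the $m\times T$ matrix whose $l$th row is the transpose of
\[
\hat u_l=P_l\big[(a_l'x)^3x-3|a_l|^2a_l\big].
\]
To pass from \eqref{eq:u} to \eqref{eq:omegaI}, one would like to invert the $m\times m$ matrix $\Gamma$ with entries $(a_l'a_j)^3$. This matrix can be singular. In \eqref{eq:pt}, for example, the two shocks of the last period have proportional loadings. We use a truncated Neumann series instead. With $R=I_m-\Gamma$, $L=\lfloor\log_2\log N\rfloor$ and $D_Q=\diag(a_1'Qa_1,\ldots,a_m'Qa_m)$, define
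\[
g^{I}=2Q+\sym\Big(FD_Q\sum_{r=0}^{L-1}R^r\,\hat U\Big).
\]
The remainder $R^L$ need not be small. Lemma~\ref{lem:frame} shows, however, that $FD_QR^L$ tends to zero uniformly over all dimensions, all loadings and all $Q$ of unit norm. In other words, the combinations of kurtoses that are hard to estimate are also irrelevant for the weighting.

\begin{theorem}\label{thm:upper}
Under Assumptions~\ref{ass:shocks} and~\ref{ass:pilot}, the conclusion \eqref{eq:eff} holds in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item under (U) with the rule $g^U$, if $T^2/N\to0$;
\item under (M) with the rule $g^M$, if $m/N\to0$;
\item under (I) with the rule $g^I$, for arbitrary $T$ and $m$.
\end{enumerate}
\end{theorem}

Part (iii) extends to shocks that are only locally dependent. Examples are volatility with finite memory, and shocks to several outcomes that are dependent within a period.

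\begin{corollary}\label{cor:local}
Let Assumptions~\ref{ass:shocks} and~\ref{ass:pilot} hold. Suppose that there is a known graph on $\{1,\ldots,m\}$, of degree bounded in $N$, such that any two disjoint sets of shocks with no edge between them are independent. Then there is a gradient rule for which \eqref{eq:eff} holds for arbitrary $T$ and $m$.
\end{corollary}

\section{Limits to feasible weighting}
\label{sec:lower}

To show that the conditions in Theorem~\ref{thm:upper}(i) and (ii) cannot be relaxed, consider
\begin{equation}\label{eq:scale}
y_i=\sqrt\theta\,A_1\eps_i,\qquad\theta>0,
\end{equation}
where $A_1$ is any known nonsingular $T\times T$ matrix and $\psi_0=\theta$. A random walk with unknown innovation variance is a special case. Here $m=T$, and the sample mean of $|A_1^{-1}y_i|^2/T$ satisfies Assumption~\ref{ass:pilot} for every $T$. Let $\mathcal P_U$ be the set of laws of $\eps$ that satisfy Assumption~\ref{ass:shocks} with $\lambda=1/3$ and a sufficiently large absolute constant $\Lambda$. Let $\mathcal P_M$ be the subset that satisfies (M).

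\begin{theorem}\label{thm:lower}
In model \eqref{eq:scale}, suppose that either $\mathcal P=\mathcal P_U$ and $T^2/N\not\to0$, or $\mathcal P=\mathcal P_M$ and $T/N\not\to0$. Then there is $M<\infty$ such that
\[
\limsup_{N\to\infty}\ \inf_{\hat\theta}\ \sup_{\theta>0,\;P\in\mathcal P}\ \E\min\Big\{\frac{N(\hat\theta-\theta)^2}{V},\,M\Big\}>1,
\]
where the infimum is over all estimators and $V$ is evaluated at $(\theta,P)$.
\end{theorem}

Suppose that $\sqrt{N/V}(\hat\theta-\theta)\Rightarrow\mathcal N(0,1)$ along every sequence of laws, as in Theorem~\ref{thm:upper}. Then the supremum converges to $\E\min\{\chi_1^2,M\}<1$. Hence, in model \eqref{eq:scale}, an estimator with this property exists under (U) if and only if $T^2/N\to0$, and under (M) if and only if $T/N\to0$. Under (I), it always exists.

The lower bound applies to every procedure, including those that use moments of higher order. Its mechanism is the familiar cost of estimating the coefficients of many control variates \citep{LW}. We construct laws under which the natural estimator of $\theta$ is correlated with an unknown combination of the overidentifying moments. There are $K-1$ such moments available under (U), and $T-1$ of them remain available under (M).

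\section{Conclusion}
\label{sec:concl}

The number of individuals needed for optimal weighting must be large relative to $T^2$ for uncorrelated shocks, and large relative to $T$ for $O(T)$ mean independent shocks. For independent or locally dependent shocks, it need only be large. The results are asymptotic, and we make no claim about finite-sample performance. In particular, the worst-case rate delivered by Lemma~\ref{lem:frame} is very slow, although it is geometric in $L$ when the eigenvalues of $\Gamma$ are bounded away from zero. As $m$ grows, Assumption~\ref{ass:shocks} also excludes a nondegenerate volatility factor shared by all shocks of an individual. That case is not settled here.

\appendix
\section{Proofs}

Assumption~\ref{ass:shocks} implies $\var(\eps'H\eps)\leq\Lambda\|H\|^2$. Taking $H=vv'$, it also implies
\begin{equation}\label{eq:eight}
\E(v'\eps)^8\leq C|v|^8\qquad\text{for all }v\in\R^m.
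\end{equation}
On the event $\eta\leq1/2$, the singular values of $B$ lie in $[1/2,3/2]$ and $\|B'QB-F'QF\|\leq3\eta\|Q\|$. With $\lambda_1=\lambda/16$, we therefore have
\begin{equation}\label{eq:bounds}
\lambda_1\|Q\|^2\leq\ip{Q}{\Omega_BQ}\leq C\|Q\|^2,\qquad\|\Omega_BQ-\Omega_FQ\|\leq C\eta\|Q\|.
\end{equation}
Let $\eta_0$ be the norm in Assumption~\ref{ass:pilot}(i). Since $\Sigma_0^{-1/2}A(\theta_0)$ has orthonormal rows, the singular values of $\Sigma_0^{-1/2}\tilde\Sigma^{1/2}$ lie in $[1-\eta_0,1+\eta_0]$. Thus, with probability tending to one, $\tilde\Sigma$ is nonsingular and
\begin{equation}\label{eq:eta}
\eta\leq\eta_0/(1-\eta_0)=o_p(1/\log N).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:eff}]
Fix one assignment of the folds. Let $Q^\circ$ minimize $\ip{Q}{\Omega_BQ}$ over $\mathcal C$, and write
\[
\hat Q=\tilde\Sigma^{-1/2}Q_n\tilde\Sigma^{-1/2},\qquad\bar Q=\tilde\Sigma^{-1/2}Q^\circ\tilde\Sigma^{-1/2}.
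\]
Give $\Sy$ the Hilbert norm $\|Q\|_*^2=\var(y'Qy)$. It lies between $\lambda$ and $\Lambda$ times $\|\Sigma_0^{1/2}Q\Sigma_0^{1/2}\|^2$, so its dual norm is equivalent to $\|\cdot\|_0$.

We first compare $\bar Q$ with $Q^*$. Let $Jh$ and $\tilde Jh$ be the Riesz representers, in this Hilbert space, of $Q\mapsto\ip{Q}{\dot\Sigma_{\theta_0}[h]}$ and $Q\mapsto\ip{Q}{\dot\Sigma_{\tilde\theta}[h]}$. After a linear change of the parameter, $J$ is an isometry, so that $Q^*=Jc$ and $V=|c|^2$. Assumption~\ref{ass:pilot}(ii) gives $\|\tilde J-J\|_\op=o_p(1)$. Hence, with probability tending to one, $\mathcal C$ is nonempty and $\bar Q=\tilde J(\tilde J^*\tilde J)^{-1}c$. It follows that $\|\bar Q-Q^*\|_*=o_p(\sqrt V)$.

Next, condition on $\tilde\theta$ and put $e_s=Q_s-Q^\circ$. Then $\Pi e_s=e_s$ and $\ip{e_s}{\Omega_BQ^\circ}=0$. By \eqref{eq:rule}, \eqref{eq:rec} and \eqref{eq:bounds},
\begin{align*}
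\E\big[\|e_s\|^2\mid Q_{s-1}\big]
&\leq(1-2\gamma\lambda_1)\|e_{s-1}\|^2+2\gamma b\|e_{s-1}\|\|Q_{s-1}\|+C\gamma^2k\|Q_{s-1}\|^2\\
&\leq(1-\gamma\lambda_1)\|e_{s-1}\|^2+\gamma\delta\|Q_{s-1}\|^2,
\end{align*}
where $\delta=b^2/\lambda_1+C\gamma k=o_p(1)$. If $\delta\leq\lambda_1/4$, the last line is at most $(1-\gamma\lambda_1/2)\|e_{s-1}\|^2+2\gamma\delta\|Q^\circ\|^2$. Moreover, $\|e_0\|\leq\|Q^\circ\|$ because $Q_0$ is the projection of zero onto $\mathcal C$. Iterating gives
\[
\E\big[\|e_n\|^2\mid\tilde\theta\big]\leq\big(e^{-\gamma\lambda_1n/2}+4\delta/\lambda_1\big)\|Q^\circ\|^2.
\]
Since $\gamma n\to\infty$, \eqref{eq:bounds} yields $\|\hat Q-\bar Q\|_*=o_p(\|\bar Q\|_*)$. Therefore $\|\hat Q-Q^*\|_*=o_p(\sqrt V)$.

Finally, let $\hat\Sigma$ be the average of $y_iy_i'$ over the third fold. Because $Q_n\in\mathcal C$, the estimate from this fold differs from $\psi_0$ by
\[
\ip{Q^*}{\hat\Sigma-\Sigma_0}+\ip{\hat Q-Q^*}{\hat\Sigma-\Sigma_0}+\ip{\hat Q}{\Sigma_0-\tilde\Sigma-\dot\Sigma_{\tilde\theta}[\theta_0-\tilde\theta]}.
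\]
Given the first two folds, the second term has mean zero and variance $\|\hat Q-Q^*\|_*^2/(2n)=o_p(V/N)$. The third term is $o_p(\sqrt{V/N})$ by Assumption~\ref{ass:pilot}(iii). Averaging over the three assignments gives the expansion in \eqref{eq:eff}. For every $Q$ we have $\E\ip{Q}{yy'-\Sigma_0}^4\leq(\Lambda/\lambda)^2\|Q\|_*^4$. Applied to $Q^*$, this is Lyapunov's condition. Applied conditionally to $\hat Q$, it shows that the sample variance on the third fold is $(1+o_p(1))\|\hat Q\|_*^2=(1+o_p(1))V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We verify \eqref{eq:rule} with $b=o_p(1)$ and $k=o(N)$. All expectations are conditional on $\tilde\theta$, and $\eta\leq1/2$.

(i) The matrix $Z$ has mean zero and covariance operator $\Omega_B$, so $\E\ip{Z}{Q}Z=\Omega_BQ$. Also, $\E\ip{Z}{Q}^4\leq C\|Q\|^4$. Let $P$ be an orthogonal projection in $\Sy$ whose range has the orthonormal basis $(E_r)$. By the Cauchy--Schwarz inequality,
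\begin{equation}\label{eq:rank}
\E\|\ip{Z}{Q}PZ\|^2=\sum_r\E\ip{Z}{Q}^2\ip{Z}{E_r}^2\leq C\operatorname{rank}(P)\|Q\|^2.
\end{equation}
Thus $g^U$ has $b=0$ and $k=K$.

(ii) Let $H=F'QF$ have entries $h_{jl}=a_j'Qa_l$, and let $\xi_{jl}=\cov(\eps_j^2,\eps_l^2)$. Under (M), a fourth moment vanishes whenever some index occurs exactly once. For $j\neq l$, it follows that $\cov(\eps_j\eps_l,\eps'H\eps)=2(1+\xi_{jl})h_{jl}$. Since $FHF'=Q$, there are numbers $w_j$ such that
\[
\Omega_FQ-2Q=\sum_jw_ja_ja_j'+2\sum_{j\neq l}\xi_{jl}h_{jl}\,a_ja_l'.
\]
Assumption~\ref{ass:shocks}, applied to diagonal matrices, gives $\|(\xi_{jl})\|_\op\leq\Lambda$. Hence $\sum_l\xi_{jl}^2\leq\Lambda^2$. Let $\mathcal D$ be the set of pairs $j\neq l$ with $h_{jl}^2\leq\tau\min\{|Qa_j|^2,|Qa_l|^2\}$. The sum of all terms outside $\mathcal D$ lies in the range of $P_Q$. As $\|F\|_\op=1$,
\[
\|(I-P_Q)(\Omega_FQ-2Q)\|^2\leq4\sum_{\mathcal D}\xi_{jl}^2h_{jl}^2\leq4\tau\Lambda^2\sum_j|Qa_j|^2=4\tau\Lambda^2\|Q\|^2.
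\]
Now $\Omega_BQ-\E g^M=(I-P_Q)(\Omega_BQ-2Q)$, so \eqref{eq:bounds} allows $b=C(\sqrt\tau+\eta)$. Since $\sum_lh_{jl}^2=|Qa_j|^2$, each $j$ has at most $1/\tau$ indices $l$ with $h_{jl}^2>\tau|Qa_j|^2$. Thus $\operatorname{rank}(P_Q)\leq m+m/\tau$, and \eqref{eq:rank} allows $k=\sqrt{mN}=o(N)$.

(iii) Besides \eqref{eq:omegaI}, \eqref{eq:u} and $|\kappa_j|\leq C$, the only property of the vectors $a_j$ used below is $\sum_ja_ja_j'\preceq I_T$. It implies
\begin{equation}\label{eq:frame}
\sum_j(a_l'a_j)^2\leq|a_l|^2\leq1,\qquad\sum_j(a_j'Qa_j)^2\leq\sum_j|Qa_j|^2\leq\|Q\|^2.
\end{equation}
The matrix $\Gamma$ is the Gram matrix of the tensors $a_j^{\otimes3}$, and its absolute row sums are at most one. Hence $0\preceq R\preceq I_m$, and the absolute row sums of $R^r$ are at most $2^r$.

For an $m\times T$ matrix $Y$ with rows $Y_l$, put $\mathcal L(Y)=\sym(FD_Q\sum_{r<L}R^rY)$. By $\|F\|_\op\leq1$, \eqref{eq:frame} and Minkowski's inequality, every random $Y$ satisfies
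\begin{equation}\label{eq:L}
\E\|\mathcal L(Y)\|^2\leq4^L\|Q\|^2\max_l\E|Y_l|^2.
\end{equation}
By \eqref{eq:frame}, $P_l$ has rank at most $\rho^{-2}$. Then \eqref{eq:eight} gives $\E|\hat u_l|^2\leq C\rho^{-2}$. Since $2^L\leq\log N$, we may take $k=(\log N)^4$.

For the bias, let $\Delta=\diag(\kappa_1,\ldots,\kappa_m)$. The matrix with rows $u_l'$ is $U=\Gamma\Delta F'$, and $\sum_{r<L}R^r\Gamma=I_m-R^L$. So \eqref{eq:omegaI} can be written as
\begin{equation}\label{eq:split}
\Omega_FQ=2Q+\mathcal L(U)+\sym(FD_QR^L\Delta F').
\end{equation}
For a unit vector $v$, replace $B$ by $F$ one factor at a time in $\E[(a_l'B\eps)^3v'B\eps]$. By H\"older's inequality and \eqref{eq:eight}, the total change is at most $C\eta$. Furthermore,
\[
|(I-P_l)u_l|^2\leq\sum_{j:\,|a_l'a_j|\leq\rho}\kappa_j^2(a_l'a_j)^6\leq C\rho^4.
\]
Thus $|\E\hat u_l-u_l|\leq C(\eta+\rho^2)$. Apply \eqref{eq:L} to $Y=\E\hat U-U$ and Lemma~\ref{lem:frame} to the last term of \eqref{eq:split}. Together with \eqref{eq:bounds}, this allows
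\[
b=C\big\{2^L(\eta+\rho^2)+\omega(L)\big\},
\]
which is $o_p(1)$ by \eqref{eq:eta}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
In this proof, constants may also depend on the degree bound. The joint cumulant of $\eps_{j_1},\ldots,\eps_{j_4}$ is bounded, and it vanishes unless $\{j_1,\ldots,j_4\}$ induces a connected subgraph. Each index belongs to a bounded number of such quadruples. By polarization, the symmetrization of $a_{j_1}\otimes\cdots\otimes a_{j_4}$ equals
\[
\frac1{384}\sum_{s\in\{-1,1\}^4}s_1s_2s_3s_4\,(s_1a_{j_1}+\cdots+s_4a_{j_4})^{\otimes4}.
\]
List the vectors $s_1a_{j_1}+\cdots+s_4a_{j_4}$ over all connected quadruples and all signs, divide them by a sufficiently large constant, and call them $\check a_j$. They are known, they satisfy $\sum_j\check a_j\check a_j'\preceq I_T$, and the fourth cumulant tensor of $F\eps$ is $\sum_j\check\kappa_j\check a_j^{\otimes4}$ with bounded $\check\kappa_j$. Hence \eqref{eq:omegaI} and \eqref{eq:u} hold with $(\check a_j,\check\kappa_j)$ in place of $(a_j,\kappa_j)$. The proof of Theorem~\ref{thm:upper}(iii) applies to the rule $g^I$ built from the vectors $\check a_j$.
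\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may take $A_1=I_T$. The traceless matrices in $\Sy$ form a space of dimension $K-1$, and the traceless diagonal ones a space of dimension $T-1$. Use the former for $\mathcal P_U$ and the latter for $\mathcal P_M$. Pass to a subsequence along which this dimension is at least $p=\lfloor\varrho N\rfloor$, for a fixed $\varrho\in(0,1]$. Then $T\to\infty$, and we assume $T\geq16$. All constants $C$ in this proof are absolute.

\emph{Step 1: a family of laws.} Under $\E_0$, let $z\sim\mathcal N(0,I_T)$, $u=z/|z|$ and $\chi=|z|^2/T$. Choose orthogonal matrices $E_1,\ldots,E_p$ in the space above, scaled so that the centered functions $W_l(u)=Tu'E_lu$ are orthonormal under $\E_0$. For $\beta\in\R^p$, put $E_\beta=\sum_l\beta_lE_l$ and $w=\beta'W(u)$. We have $z'E_\beta z=\chi w$, where $\chi$ is independent of $u$ and $\E_0\chi^6\geq1$. The moment bounds for Gaussian quadratic forms therefore give
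\begin{equation}\label{eq:six}
\E_0w^6\leq C|\beta|^6.
\end{equation}
Define
\[
h=h_\beta(u)=T^{-1/2}(\sin w-\E_0\sin w),\qquad\text{so that }|h|\leq2/\sqrt T\leq1/2.
\]
Under $P_\beta$, let $z$ have density $1+h$ with respect to $\mathcal N(0,I_T)$, and set $\eps=z/\sqrt{1+h}$. Then $\E_\beta\eps\eps'=\E_0zz'=I_T$, and $\E_\beta\eps=0$ because $h$ is even. If the $E_l$ are diagonal, the law of $\eps$ is invariant under a sign change of any coordinate, which implies (M).

To check Assumption~\ref{ass:shocks}, write $\eps'H\eps-\tr H=X/(1+h)$, where $X=z'Hz-\tr H-h\tr H$. Let $t=|\tr H|/\sqrt T\leq\|H\|$. Since $|h\tr H|\leq2t$, the fourth moment is at most $C\|H\|^4$. The triangle inequality gives $(\E_0X^2)^{1/2}\geq\sqrt2\|H\|-t$. Conditioning on $u$ gives $\E_0X^2\geq2T\,\E_0(u'Hu)^2\geq2t^2$. Together, these imply $(\E_0X^2)^{1/2}\geq2\|H\|/(1+\sqrt2)$, and hence
\[
\var_\beta(\eps'H\eps)=\E_0\frac{X^2}{1+h}\geq\frac13\|H\|^2.
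\]
Thus $P_\beta\in\mathcal P$ for every $\beta$.

\emph{Step 2: the infeasible variance.} Let $v_\beta=TV/\theta^2=T\min\{\var_\beta(\eps'Q\eps):\tr Q=1\}$. For $Q=I_T/T+E_\beta/\sqrt T$,
\[
\sqrt T(\eps'Q\eps-1)=\sqrt T(\chi-1)+\chi\,\frac{w-\sqrt Th}{1+h}.
\]
Under $P_\beta$, the fraction has mean zero and is independent of $\chi$, so the two terms are uncorrelated. Its numerator is $w-\sin w$, centered under $\E_0$. Using $|w-\sin w|\leq|w|^3$ and \eqref{eq:six} for the upper bound, and $\|Q\|^2\geq1/T$ for the lower bound, we obtain
\begin{equation}\label{eq:vbeta}
1/3\leq v_\beta\leq2+C|\beta|^6.
\end{equation}

\emph{Step 3: a Bayes bound.} Fix $\sigma\in(0,1]$ and $\ell>0$, to be chosen below. Draw $\beta\sim\mathcal N(0,\sigma^2I_p/p)$. Independently, draw $\vartheta$ from the density $\ell^{-1}\cos^2(\pi\vartheta/2\ell)$ on $[-\ell,\ell]$, and set $\theta=\exp(\vartheta/\sqrt{NT})$. The data are the directions $u_i$, with density $1+h_\beta$, and the squared lengths $|y_i|^2$. Given the parameters and the directions, the latter are independent and distributed as $e^{\phi_i}\chi_T^2$, where
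\[
\phi_i=\vartheta/\sqrt{NT}-\log(1+h_\beta(u_i)).
\]
Write $W^i=W(u_i)$, $\bar W=N^{-1}\sum_iW^i$, and
\[
S^i=\sqrt T\,\nabla_\beta\log(1+h_\beta(u_i))=\frac{W^i\cos(\beta'W^i)-\E_0[W\cos w]}{1+h_\beta(u_i)}.
\]

We need three moment bounds. First, Bessel's inequality gives $|\E_\beta W|=|\E_0[hW]|\leq T^{-1/2}$, and $\E_\beta WW'\preceq(1+2/\sqrt T)I_p$. Hence $\E|\bar W|^2\leq1+o(1)$.

Second, \eqref{eq:six} gives $\E_\beta|W|^4\leq Cp^2$. Separating $W^1/N$ from the other, independent, terms of $\bar W$ shows that $\E(\bar W'W^1)^2\leq C$. Since $|\E_0[W\cos w]|\leq1$, also $\E(\bar W'S^1)^2\leq C$.

Third, $\E_\beta S^1=0$, so that
\[
\E_\beta\bar W'S^1=\frac1N\E_0\big[|W|^2\cos w\big]\geq\frac pN(1-C|\beta|^2).
\]
Hence $\E\bar W'S^1\geq\varrho/2$ if $\sigma$ is small and $N$ is large.

We now use the argument behind the van Trees inequality \citep{GL}, with a direction that depends on the data. Let $f$ be the joint density of parameters and data. For $\alpha>0$, put
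\[
\partial=\partial_\vartheta+\alpha N^{-1/2}\,\bar W'\nabla_\beta.
\]
For fixed data, this operator has constant coefficients. Integration by parts in $(\vartheta,\beta)$ gives $\E[(\hat\vartheta-\vartheta)\,\partial\log f]=1$ for every bounded estimator $\hat\vartheta$. Therefore $\E(\hat\vartheta-\vartheta)^2\geq1/\mathcal I$, where $\mathcal I=\E(\partial\log f)^2$.

The density $f$ is the product of the prior of $\vartheta$, the joint density $q$ of $(\beta,u_1,\ldots,u_N)$, and the conditional density of the lengths. The three corresponding terms of $\partial\log f$ are orthogonal. Indeed, the third has conditional mean zero, and the first has mean zero and is independent of the second. The first term contributes $\pi^2/\ell^2$ to $\mathcal I$. The information about $\phi_i$ is $T/2$, and $\partial\phi_i=(NT)^{-1/2}(1-\alpha\bar W'S^i)$. So the third term contributes
\[
\tfrac12\E(1-\alpha\bar W'S^1)^2\leq\tfrac12-\tfrac12\alpha\varrho+C\alpha^2.
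\]
Another integration by parts in $\beta$ shows that the second term contributes
\begin{align*}
-\frac{\alpha^2}N\E\big[\bar W'(\nabla_\beta^2\log q)\bar W\big]
&=\frac{\alpha^2p}{N\sigma^2}\E|\bar W|^2+\alpha^2\,\E\Big[\frac{(\bar W'S^1)^2}T-\frac{\bar W'\nabla_\beta^2h_\beta(u_1)\bar W}{1+h_\beta(u_1)}\Big]\\
&\leq\alpha^2/\sigma^2+o(1).
\end{align*}
The last step uses $|\bar W'\nabla_\beta^2h_\beta(u_1)\bar W|\leq T^{-1/2}\{(\bar W'W^1)^2+|\bar W|^2\}$. Altogether, for an absolute constant $C_1$,
\[
\mathcal I\leq\tfrac12-\tfrac12\alpha\varrho+C_1\alpha^2/\sigma^2+\pi^2/\ell^2+o(1).
\]
Take $\alpha=\varrho\sigma^2/(4C_1)$, put $c_1=\varrho^2/(16C_1)$, and choose $\ell$ so that $\pi^2/\ell^2<c_1\sigma^2/2$. For large $N$, we then have $\mathcal I\leq(1-c_1\sigma^2)/2$ and
\begin{equation}\label{eq:bayes}
\E(\hat\vartheta-\vartheta)^2\geq2(1+c_1\sigma^2).
\end{equation}

\emph{Step 4: comparison.} Let $M=12\ell^2$, and let $\mathcal R$ be the supremum in the theorem for a given estimator $\hat\theta$. Project $\hat\theta$ onto the support of the prior of $\theta$, and let $\hat\vartheta$ be $\sqrt{NT}$ times the logarithm of the result. Uniformly in the estimator,
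\begin{align*}
(\hat\vartheta-\vartheta)^2&\leq(1+o(1))\min\Big\{\frac{NT(\hat\theta-\theta)^2}{\theta^2},\,4\ell^2\Big\}\\
&\leq(1+o(1))\,v_\beta\min\Big\{\frac{N(\hat\theta-\theta)^2}V,\,M\Big\}.
\end{align*}
Take expectations and use \eqref{eq:vbeta}, \eqref{eq:bayes} and $\E|\beta|^6\leq15\sigma^6$. This gives
\[
2(1+c_1\sigma^2)\leq(1+o(1))(2+C\sigma^6)\,\mathcal R.
\]
If $\sigma$ is so small that $C\sigma^6<2c_1\sigma^2$, then for large $N$ the risk $\mathcal R$ exceeds a constant greater than one.
\end{proof}

\subsection{Lemma}

\begin{lemma}\label{lem:frame}
There is a sequence $\omega(L)\to0$ with the following property. Let $T$ and $m$ be arbitrary, and let $F=(a_1,\ldots,a_m)$ satisfy $FF'\preceq I_T$. Define $\Gamma$, $R$ and $D_Q$ as in Section~\ref{sec:grad}. Then
\[
\|FD_QR^L\|\leq\omega(L)\|Q\|\qquad\text{for all }Q\in\Sy\text{ and }L\geq1.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
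Let $\|Q\|=1$ and $\pi_l=|Qa_l|^2$, so that $\sum_l\pi_l\leq1$. As noted after \eqref{eq:frame}, $0\preceq R\preceq I_m$, and the absolute row sums of $R^L$ are at most $2^L$. In particular, $\|FD_QR^L\|$ is at most one and is nonincreasing in $L$.

Fix integers $1\leq L\leq L'$ and a number $s>0$. Denote the entries of $R^{L'}$ by $x_{lj}$, so that $\sum_jx_{lj}^2\leq1$. The $j$th column of $FD_QR^{L'}$ is $v_j=\sum_lx_{lj}(a_l'Qa_l)a_l$. Define
\[
H_j=\sum_lx_{lj}^2\,a_la_l',\qquad M_j=H_j(H_j+s^2I_T)^{-1}.
\]
The inequality $(t+s^2)^2\geq4ts^2$ for $t\geq0$ gives
\begin{equation}\label{eq:soft}
M_j^2\preceq H_j/(4s^2),\qquad(I_T-M_j)H_j(I_T-M_j)\preceq s^2I_T.
\end{equation}
Split $v_j=v_j^{(1)}+v_j^{(2)}$ according to $a_l'Qa_l=a_l'M_jQa_l+a_l'(I_T-M_j)Qa_l$.

The vector $v_j^{(1)}$ is the contraction of the tensor $\sum_lx_{lj}a_l^{\otimes3}$ with the matrix $M_jQ$. The squared norm of this tensor is
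\[
(R^{L'}\Gamma R^{L'})_{jj}\leq\max_{0\leq t\leq1}t(1-t)^{2L'}\leq\frac1{2L'}.
\]
By the Cauchy--Schwarz inequality and the first part of \eqref{eq:soft},
\begin{equation}\label{eq:v1}
\sum_j|v_j^{(1)}|^2\leq\frac1{2L'}\sum_j\|M_jQ\|^2\leq\frac1{8L's^2}\sum_{j,l}x_{lj}^2\pi_l\leq\frac1{8L's^2}.
\end{equation}

Since $x_{lj}^2a_la_l'\preceq H_j$, the second part of \eqref{eq:soft} gives $x_{lj}^2|(I_T-M_j)a_l|^2\leq s^2$. The same quantity is at most $x_{lj}^2$. Using $\|F\|_\op\leq1$, we obtain
\[
\sum_j|v_j^{(2)}|^2\leq\sum_{j,l}x_{lj}^2\,|(I_T-M_j)a_l|^2\,\pi_l\leq\sum_l\pi_l\sum_j\min\{x_{lj}^2,s^2\}.
\]
Let $z_{lj}$ be the entries of $R^L$. Then $\min\{x_{lj}^2,s^2\}\leq2(x_{lj}-z_{lj})^2+2s|z_{lj}|$. Put $f(L)=\sum_l\pi_l(R^{2L})_{ll}$, which is nonincreasing with values in $[0,1]$. Since $(R^L-R^{L'})^2\preceq R^{2L}-R^{2L'}$,
\begin{equation}\label{eq:v2}
\sum_j|v_j^{(2)}|^2\leq2\{f(L)-f(L')\}+2s\,2^L.
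\end{equation}
Combining \eqref{eq:v1} and \eqref{eq:v2} yields
\[
\|FD_QR^{L'}\|^2\leq\frac1{4L's^2}+4s\,2^L+4\{f(L)-f(L')\}.
\]

Now fix an integer $\nu\geq1$, and define $L_0=1$ and $L_{r+1}=\nu^34^{L_r}$. For some $r<\nu$, we have $f(L_r)-f(L_{r+1})\leq1/\nu$. With $L=L_r$, $L'=L_{r+1}$ and $s=2^{-L_r}/\nu$, the last display is at most $9/\nu$. By monotonicity, $\|FD_QR^L\|^2\leq9/\nu$ for all $L\geq L_\nu$. Since $L_\nu$ depends only on $\nu$, the lemma follows.
\end{proof}

\end{document}
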